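\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\bt}{\boxtimes_q}
\newcommand{\bp}{\boxplus_b}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\diag}{diag}

\title{Submodularity of the Largest Root for the $q$-Multiplicative\\ and Finite Difference Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{connecting}, Leake and Ryder study two polynomial convolutions which preserve root separation, and they leave open the problem of bounding the roots of the output. We prove that the largest root is submodular under both convolutions. This gives the missing triangle inequalities and mesh versions of the Marcus-Spielman-Srivastava bounds, one of which is the subadditivity of the quantized $R$-transform of Bufetov and Gorin. The classical additive and multiplicative bounds, and the additive submodularity theorem of \cite{further}, are limiting cases. The proof shows that any comparison of two largest roots can be decided on $n$ explicit test polynomials. We also prove sharp Lidskii inequalities for the interior roots, and we disprove the multivariate submodularity conjecture of \cite{further}.
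\end{abstract}

\section{Introduction}

Fix $n \geq 1$ and write $\R_n[x]$ for the real polynomials of degree at most $n$. We list the roots of a real-rooted polynomial $p$ in the order $\lambda_1(p) \geq \lambda_2(p) \geq \cdots$.

The additive convolution $\boxplus$ of Walsh \cite{walsh} and the multiplicative convolution $\boxtimes$ of Szeg\H{o} \cite{szego} come with root bounds of increasing strength. The oldest are the triangle inequalities, such as $\lambda_1(p \boxplus r) \leq \lambda_1(p) + \lambda_1(r)$. Marcus, Spielman, and Srivastava \cite{mss} refined these to inequalities for the $R$-transform and $S$-transform of free probability. Leake and Ryder \cite{further} then showed that the additive refinement is a special case of a relation among three real-rooted polynomials:
\begin{equation}\label{eq:classical}
    \lambda_1(p \boxplus r \boxplus s) + \lambda_1(s) \leq \lambda_1(p \boxplus s) + \lambda_1(r \boxplus s).
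\end{equation}

Each convolution has a deformation adapted to polynomials with separated roots. In the conclusion of \cite{connecting}, Leake and Ryder ask which classical results survive these deformations, and they point out that even a triangle inequality is missing. We show that the strongest of the three bounds holds for both.

\subsection*{The Mesh Convolutions}

Fix $q > 1$ and $b > 0$, and let $p_k$ denote the coefficient of $x^k$ in $p$. We define:
\[
    e(x) := \prod_{j=0}^{n-1} (x - q^{-j})
    \qquad\qquad
    \nu(x) := \prod_{j=0}^{n-1} (x + jb)
    \qquad\qquad
    (\Delta_b p)(x) := \frac{p(x) - p(x-b)}{b}
\]
The \emph{$q$-multiplicative convolution} of Lamprecht \cite{lamprecht} and the \emph{finite difference convolution} of Br\"and\'en, Krasikov, and Shapiro \cite{bks} are the following products on $\R_n[x]$:
\[
    p \bt r := \sum_{k=0}^n \frac{p_k r_k}{e_k}\, x^k
    \qquad\qquad
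    p \bp r := \frac{1}{n!} \sum_{k=0}^n \Delta_b^k p \cdot (\Delta_b^{n-k} r)(0)
\]
They agree with the convolutions of \cite{connecting} up to constant factors, which we chose so that monic inputs of degree $n$ give a monic output. Both are commutative and associative, with units $e$ and $\nu$. They tend to $\boxtimes$ and $\boxplus$ as $q \to 1$ and $b \to 0$.

\begin{definition}
    Let $\Lq$ be the set of monic polynomials of degree $n$, other than $x^n$, whose roots are non-negative and satisfy $\lambda_i \geq q\lambda_{i+1}$ for all $i<n$. Let $\Mb$ be the set of monic polynomials of degree $n$ whose roots are real and satisfy $\lambda_i \geq \lambda_{i+1} + b$ for all $i<n$.
\end{definition}

Lamprecht proved that $\bt$ preserves $\Lq$. That $\bp$ preserves $\Mb$ was conjectured in \cite{bks} and is the main result of \cite{connecting}. See \cite{qpoly} for recent applications of $\bt$.

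\subsection*{Submodularity}

Our main result is the following.

\begin{theorem}\label{thm:main}
    \leavevmode
    \begin{enumerate}
        \item For $p,r,s \in \Lq$ we have $\lambda_1(p \bt r \bt s) \cdot \lambda_1(s) \leq \lambda_1(p \bt s) \cdot \lambda_1(r \bt s)$.
        \item For $p,r,s \in \Mb$ we have $\lambda_1(p \bp r \bp s) + \lambda_1(s) \leq \lambda_1(p \bp s) + \lambda_1(r \bp s)$.
    \end{enumerate}
\end{theorem}

Taking $s$ to be the unit gives the triangle inequalities. Moving one root of the unit gives the Marcus-Spielman-Srivastava bounds (Corollary \ref{cor:mss}). Letting $b \to 0$ recovers \eqref{eq:classical}, and letting $q \to 1$ gives its counterpart for $\boxtimes$, which we have not found in the literature.

\subsection*{A Finite Test}

The proofs in \cite{mss} and \cite{further} pinch two roots together and induct on the degree. A pinch does not respect the mesh condition: it splits off a polynomial with one new root, and that root may land next to an old one. We instead slide two whole blocks of roots in opposite directions, which leads to an exact statement. For $0 \leq m < n$, let:
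\[
    u_m(x) := x^m \prod_{j=0}^{n-m-1} (x - q^{-j}) \in \Lq
\]

\begin{theorem}\label{thm:test}
    For any $f,g \in \Lq$ we have:
    \[
        \max_{p \in \Lq} \frac{\lambda_1(p \bt g)}{\lambda_1(p \bt f)} = \max_{0 \leq m < n} \frac{\lambda_1(u_m \bt g)}{\lambda_1(u_m \bt f)}
    \]
\end{theorem}

Convolution with $u_m$ is a product of first-order difference operators. For two such operators, submodularity follows from a reflection symmetry (Lemma \ref{lem:first}). The idea of passing to an extreme point of a linear slice is an old one. Versions of it appear in the work of Suffridge \cite{suffridge}, in the degree principle for symmetric polynomials \cite{riener}, and in the pinching argument itself.

\subsection*{Interior Roots and Several Variables}

For the remaining roots we obtain Lidskii's inequalities, with a correction which makes them equalities when $p$ is the unit.

\begin{theorem}\label{thm:lidskii}
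    Let $I \subseteq \{1,\ldots,n\}$ have size $k$. For $p,r \in \Lq$ and for $p,r \in \Mb$, respectively, we have:
    \[
        \prod_{i \in I} \lambda_i(p \bt r) \leq \prod_{i \in I} \lambda_i(r) \prod_{j=1}^k q^{j-1}\lambda_j(p)
        \qquad\quad
        \sum_{i \in I} \lambda_i(p \bp r) \leq \sum_{i \in I} \lambda_i(r) + \sum_{j=1}^k \big(\lambda_j(p) + (j-1)b\big)
    \]
\end{theorem}

This falls short of the full system of Horn inequalities, which we expect to hold but have not proved (see \S\ref{sect:conclusion}). In another direction, Leake and Ryder conjectured in \cite{further} that \eqref{eq:classical} extends to real stable polynomials in several variables. We show in \S\ref{sect:multi} that this conjecture is false.

\section{Submodularity for the \texorpdfstring{$q$}{q}-Multiplicative Convolution}

In this section we prove Theorem \ref{thm:test} and the first part of Theorem \ref{thm:main}.

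\subsection{Preliminaries}

We begin with three consequences of the definition of $\bt$.
\begin{enumerate}
    \item Multiplying all roots of $p$ by $c>0$ multiplies all roots of $p \bt f$ by $c$.
    \item The operator $(Ef)(x) := f(x/q)$ satisfies $E(p \bt f) = (Ep) \bt f$.
    \item For monic $p,f$ of degree $n$, the sum of the roots of $p \bt f$ is the product of the root sums of $p$ and $f$, divided by the root sum of $e$. The same holds for products of roots.
\end{enumerate}

The only outside input is the following theorem. An exposition in the present conventions is given in \cite[\S3]{connecting}. We write $h \ll p$ when $h'p - hp' \leq 0$ on $\R$.

\begin{theorem}[Lamprecht \cite{lamprecht}]\label{thm:lamprecht}
    Let $p,f \in \Lq$ have positive roots. Then $p \bt f \in \Lq$. Moreover, if $h \in \R_n[x]$ and $h \ll p$, then $h \bt f \ll p \bt f$.
\end{theorem}

Roots at $0$ can be approximated by small positive roots in geometric progression, and fact (3) rules out $p \bt f = x^n$. Hence all of $\Lq$ is closed under $\bt$. Note also that the positive roots of an element of $\Lq$ are simple. For a root $a$ of $p$, we write $p_{(a)} := p/(x-a)$.

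\begin{corollary}\label{cor:monotone}
    Let $p,f \in \Lq$. If $a$ is a positive root of $p$ and $\gamma$ is a positive root of $p \bt f$, then:
    \[
        \frac{(p_{(a)} \bt f)(\gamma)}{(p \bt f)'(\gamma)} \geq 0
    \]
\end{corollary}
\begin{proof}
    We have $p_{(a)}'p - p_{(a)}p' = -p_{(a)}^2$, so $p_{(a)} \ll p$. Theorem \ref{thm:lamprecht} and the approximation above give $p_{(a)} \bt f \ll p \bt f$. Now evaluate this inequality at $\gamma$.
\end{proof}

\subsection{Reduction to a Single Block}

\begin{definition}
    A \emph{block} of $p \in \Lq$ is a maximal set of positive roots of the form $\{c, cq^{-1}, \ldots, cq^{1-\ell}\}$.
\end{definition}

The polynomials with exactly one block are the $u_m$, up to scaling of the roots. We next show that every other polynomial lies in the interior of many line segments contained in $\Lq$.

\begin{lemma}\label{lem:line}
    Let $B_1$ and $B_2$ be distinct blocks of $p \in \Lq$, and set $d_j := \sum_{a \in B_j} a\, p_{(a)}$. If $v_1,v_2 \in \R$ satisfy $v_1v_2 \leq 0$, then $p - t(v_1d_1 + v_2d_2) \in \Lq$ for all sufficiently small real $t$.
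\end{lemma}
\begin{proof}
    Put $v_a := v_j$ for $a \in B_j$. The polynomial in question is monic of degree $n$, and it equals:
    \[
        p(x)\left(1 - t\sum_{a \in B_1 \cup B_2} \frac{v_a a}{x-a}\right)
    \]
    The roots of $p$ outside $B_1 \cup B_2$ do not move, and neither do the roots with $v_a = 0$. Each remaining root $a$ is simple, so it moves along a real analytic path $a(t)$. Solving for $a(t) - a$ gives:
    \[
        \frac{a(t)}{a} = 1 + tv_a + t^2 v_a S(a) + O(t^3)
        \qquad\qquad
        S(a) := \sum_{c \in B_1 \cup B_2,\ c \neq a} \frac{v_c c}{a-c}
    \]
    Ratios of consecutive roots in different blocks exceed $q$, and they still do for small $t$. It therefore suffices to consider consecutive roots $a$ and $a/q$ in a moving block, say $B_1$ with $v_1 \neq 0$, and to prove that $v_1(S(a) - S(a/q)) > 0$.

    Let $B_1$ have $\ell$ elements, of which $i$ are larger than $a$, so that $0 \leq i \leq \ell-2$. The terms coming from $B_1$ telescope, and we obtain:
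    \[
        v_1\big(S(a) - S(a/q)\big) = v_1^2\left(\frac{1}{q^{\ell-1-i}-1} + \frac{1}{1-q^{-i-1}}\right) + v_1v_2 \sum_{c \in B_2}\left(\frac{c}{a-c} - \frac{c}{a/q-c}\right)
    \]
    The first term is positive. Since $[a/q,a]$ does not meet $B_2$, each function $c/(x-c)$ is decreasing on this interval, and the last sum is negative. As $v_1v_2 \leq 0$, the second term is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
    By fact (1), the ratio to be maximized does not change when the roots of $p$ are scaled. So we may restrict to the set:
    \[
        K := \{p \in \Lq : \lambda_1(p \bt f) = 1\}
    \]
    For $p \in K$, the root sum of $p \bt f$ lies in $[1,n]$. By fact (3), the root sum of $p$ then lies in a fixed compact subset of $(0,\infty)$. Since $\Lq \cup \{x^n\}$ is closed, $K$ is compact. Let $M$ be the maximum of $\lambda_1(p \bt g)$ on $K$. Among the maximizers, choose $p$ whose coefficient vector has the largest Euclidean norm. We claim that $p$ has only one block, which will prove the theorem.

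    Suppose that $p$ has two blocks, and define $d_1,d_2$ as in Lemma \ref{lem:line}. Since $(p \bt f)'(1) > 0$, Corollary \ref{cor:monotone} gives $(d_j \bt f)(1) \geq 0$ for $j = 1,2$. We can thus choose $(v_1,v_2) \neq (0,0)$ with $v_1v_2 \leq 0$ such that the nonzero polynomial $d := v_1d_1 + v_2d_2$ satisfies $(d \bt f)(1) = 0$.

    For small $t$ we have $p - td \in \Lq$ by Lemma \ref{lem:line}. The polynomial $(p-td) \bt f$ vanishes at $1$, and by continuity its other roots are less than $1$. Hence $p - td \in K$. By the definition of $M$, the monic polynomial $(p-td) \bt g$ has no root greater than $M$, and so:
    \[
        0 \leq \big((p-td) \bt g\big)(M) = -t\,(d \bt g)(M)
    \]
    This holds for $t$ of both signs, so $(d \bt g)(M) = 0$. Therefore $p - td$ is a maximizer for all small $t$. But for $t \neq 0$ one of $p \pm td$ has larger norm than $p$, which is a contradiction.
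\end{proof}

\subsection{First-Order Operators}

We now identify the operators $f \mapsto u_m \bt f$. The definition of $u_m$ gives directly that $(1 - q^mE)u_m = (1-q^{m-n})u_{m+1}$. Using fact (2), we conclude that for $0 \leq m \leq n-2$:
\begin{equation}\label{eq:ladder}
    (1-q^{m-n})\, u_{m+1} \bt f = (1 - q^mE)(u_m \bt f)
\end{equation}
Since $u_0 = e$, convolution with $u_m$ is a product of $m$ first-order operators. The next lemma is submodularity for a pair of such operators.

\begin{lemma}\label{lem:first}
    Let $F$ be a polynomial of degree $N \geq 1$ with positive roots $\delta_1,\ldots,\delta_N$ satisfying $\delta_i \geq q\delta_{i+1}$. For $\sigma,\tau \in (0,1]$, the polynomials
    \[
        A := (1-\sigma E)F \qquad\qquad B := (1-\tau E)F \qquad\qquad C := (1-\sigma E)(1-\tau E)F
    \]
    are real-rooted, and $\lambda_1(C)\,\lambda_1(F) \leq \lambda_1(A)\,\lambda_1(B)$.
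\end{lemma}
\begin{proof}
    All four polynomials have degree $N$. By continuity and symmetry we may assume that $\sigma < \tau < 1$ and that $\delta_i > q\delta_{i+1}$ for all $i$, where $\delta_{N+1} := 0$.

    We first locate the roots. On the interval $(q\delta_{i+1},\delta_i)$, the function $F(x/q)/F(x)$ is positive and continuous. It tends to $+\infty$ at the right endpoint, and at the left endpoint it equals $0$ (or $1$, if $i=N$). So it takes each value greater than $1$ on each of these $N$ intervals, and by counting degrees it does so exactly once. The roots $\alpha_i$ of $A$ and $\beta_i$ of $B$ correspond to the values $1/\sigma > 1/\tau$, and hence:
    \[
        q\delta_{i+1} < \beta_i < \alpha_i < \delta_i
    \]
    In particular, consecutive roots of $A$ and of $B$ again have ratios greater than $q$. The same argument then applies to $C = (1-\tau E)A = (1-\sigma E)B$. It shows that $\gamma := \lambda_1(C)$ satisfies $q\alpha_2 < \gamma < \beta_1$, where $\alpha_2 := 0$ if $N=1$.

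    Now consider the rational function:
    \[
        R(x) := \frac{A(x/q)\,B(x)}{A(x)\,B(x/q)} = \prod_{i=1}^N R_i(x)
    \]
    Its factors are:
    \[
        R_i(x) := \frac{(x-q\alpha_i)(x-\beta_i)}{(x-\alpha_i)(x-q\beta_i)} = 1 - \frac{(q-1)(\alpha_i-\beta_i)}{x + q\alpha_i\beta_i/x - \alpha_i - q\beta_i}
    \]
    The last expression shows that $R_i$ is invariant under $x \mapsto q\alpha_i\beta_i/x$, and that $R_i$ is positive and strictly increasing on $(q\alpha_i,\infty)$.

    We evaluate $R$ at two points. Since $C(\gamma) = 0$, we have $A(\gamma) = \tau A(\gamma/q)$ and $B(\gamma) = \sigma B(\gamma/q)$. Since $F(\delta_1) = 0$, we have $A(q\delta_1) = B(q\delta_1) = F(q\delta_1)$, as well as $A(\delta_1) = -\sigma F(\delta_1/q)$ and $B(\delta_1) = -\tau F(\delta_1/q)$. None of these values is zero, and therefore:
    \[
        R(\gamma) = \frac{\sigma}{\tau} = R(q\delta_1)
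    \]

    Finally, reflect $\gamma$ to $\gamma^* := q\alpha_1\beta_1/\gamma$. Then $\gamma^* > q\alpha_1 > \gamma$, and $R_1(\gamma) = R_1(\gamma^*) > 0$. For $i \geq 2$ we have $q\alpha_i < \gamma < \gamma^*$, and so $0 < R_i(\gamma) < R_i(\gamma^*)$. It follows that $R(\gamma^*) \geq R(\gamma) = R(q\delta_1)$. Both $\gamma^*$ and $q\delta_1$ lie in $(q\alpha_1,\infty)$, where $R$ is strictly increasing. Hence $\gamma^* \geq q\delta_1$, which says that $\gamma\delta_1 \leq \alpha_1\beta_1$.
\end{proof}

\subsection{Proof of Submodularity}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
    The desired inequality can be written as:
    \[
        \frac{\lambda_1(p \bt (r \bt s))}{\lambda_1(p \bt s)} \leq \frac{\lambda_1(r \bt s)}{\lambda_1(s)}
    \]
    By Theorem \ref{thm:test} with $f = s$ and $g = r \bt s$, it suffices to prove it for $p = u_m$. The inequality is symmetric in $p$ and $r$, so a second application of Theorem \ref{thm:test} reduces it to $r = u_l$.

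    Let $F_{i,j} := u_i \bt u_j \bt s \in \Lq$ and $L_{i,j} := \lambda_1(F_{i,j}) > 0$. Fix $i < m$ and $j < l$, and write $F_{i,j} = x^k F$ with $F(0) \neq 0$. Then $\max(i,j) \leq k < n$. By \eqref{eq:ladder}, the polynomials $F_{i+1,j}$, $F_{i,j+1}$, and $F_{i+1,j+1}$ are constant multiples of $x^kA$, $x^kB$, and $x^kC$, in the notation of Lemma \ref{lem:first} with $\sigma = q^{i-k}$ and $\tau = q^{j-k}$. That lemma gives:
    \[
        \frac{L_{i+1,j+1}\,L_{i,j}}{L_{i+1,j}\,L_{i,j+1}} \leq 1
    \]
    The product of these inequalities over all $i<m$ and $j<l$ telescopes to $L_{m,l}\,L_{0,0} \leq L_{m,0}\,L_{0,l}$, as required.
\end{proof}

\section{The Finite Difference Convolution and Applications}

\subsection{Passing to the Limit}

Leake and Ryder \cite{connecting} showed that $\bp$ is a limit of $q$-multiplicative convolutions. We need a version which applies to iterated products. An affine change of variable provides one, with a short proof.

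\begin{lemma}\label{lem:limit}
    For $\epsilon > 0$, let $q = \exp(\epsilon b)$ and define $\Lambda_\epsilon : \R_n[x] \to \R_n[x]$ by $(\Lambda_\epsilon f)(x) := \epsilon^{-n}f(1+\epsilon x)$. As $\epsilon \to 0$, the bilinear map
    \[
        f *_\epsilon g := \Lambda_\epsilon\big(\Lambda_\epsilon^{-1}f \bt \Lambda_\epsilon^{-1}g\big)
    \]
    converges to $\bp$.
\end{lemma}
\begin{proof}
    Set $E_\epsilon := \Lambda_\epsilon E \Lambda_\epsilon^{-1}$ and $\nu_\epsilon := \Lambda_\epsilon e$. By fact (2), we have $E_\epsilon^i\nu_\epsilon *_\epsilon E_\epsilon^j\nu_\epsilon = E_\epsilon^{i+j}\nu_\epsilon$ for all $i,j \geq 0$. Further:
    \[
        (E_\epsilon f)(x) = f\left(\frac{x}{q} + \frac{q^{-1}-1}{\epsilon}\right)
    \]
    So $E_\epsilon \to E_0 := 1 - b\Delta_b$, and also $\nu_\epsilon \to \nu$.

    The value $(\Delta_b^k\nu)(0)$ is $n!$ for $k=n$ and is $0$ otherwise. This gives $\Delta_b^i\nu \bp \Delta_b^j\nu = \Delta_b^{i+j}\nu$, and hence $E_0^i\nu \bp E_0^j\nu = E_0^{i+j}\nu$. The polynomials $E_0^i\nu$ for $0 \leq i \leq n$ form a basis of $\R_n[x]$, because the $\Delta_b^i\nu$ do. Thus a basis and its table of products both converge, and the lemma follows.
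\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
    For $p \in \Mb$, let $p^\epsilon \in \Lq$ have the roots $\exp(\epsilon\lambda_i(p))$. Then $\Lambda_\epsilon p^\epsilon \to p$. By Lemma \ref{lem:limit} and the continuity of the roots of monic polynomials, we have for each $i$:
    \begin{equation}\label{eq:rootlimit}
        \epsilon^{-1}\log\lambda_i(p^\epsilon \bt r^\epsilon) \to \lambda_i(p \bp r)
    \end{equation}
    The same holds for products of three factors. Apply part (1) to $p^\epsilon,r^\epsilon,s^\epsilon$, take logarithms, divide by $\epsilon$, and let $\epsilon \to 0$.
\end{proof}

\subsection{Applications}

\subsubsection*{The Triangle Inequality and Its Refinements}

Since $\lambda_1(e) = 1$ and $\lambda_1(\nu) = 0$, taking $s$ to be the unit in Theorem \ref{thm:main} gives:
\[
    \lambda_1(p \bt r) \leq \lambda_1(p)\,\lambda_1(r)
    \qquad\qquad
    \lambda_1(p \bp r) \leq \lambda_1(p) + \lambda_1(r)
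\]
Other choices of $s$ give the analogues of the bounds in \cite{mss}.

\begin{corollary}\label{cor:mss}
    \leavevmode
    \begin{enumerate}
        \item Let $V_w := E - w$ with $0 \leq w < q^{-n}$. For $p,r \in \Lq$ we have:
        \[
            \frac{q(1-w)}{1-q^nw} \cdot \lambda_1\big(V_w(p \bt r)\big) \leq \lambda_1(V_wp) \cdot \lambda_1(V_wr)
        \]
        \item Let $U_\alpha := 1 - \alpha\Delta_b$ with $\alpha \geq b$. For $p,r \in \Mb$ we have:
        \[
            \lambda_1\big(U_\alpha(p \bp r)\big) + n\alpha - (n-1)b \leq \lambda_1(U_\alpha p) + \lambda_1(U_\alpha r)
        \]
    \end{enumerate}
\end{corollary}
\begin{proof}
    The roots of $V_we$ are $1,q^{-1},\ldots,q^{2-n}$ and $q(1-w)/(1-q^nw) \geq q$. So $s := V_we/(q^{-n}-w)$ lies in $\Lq$, and $f \bt s$ is a constant multiple of $V_wf$. Likewise, the roots of $s := U_\alpha\nu$ are $0,-b,\ldots,-(n-2)b$ and $n\alpha - (n-1)b \geq b$. So this $s$ lies in $\Mb$, and $f \bp s = U_\alpha f$. In both cases, apply Theorem \ref{thm:main}.
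\end{proof}

Letting $b \to 0$ in part (2) gives the additive bound of \cite{mss}. Letting $q \to 1$ in part (1), with $w = q^{-n(1+\theta)}$ for fixed $\theta>0$, gives their multiplicative bound.

\begin{remark}
    Take $b = 1/n$, and let $\mathbf{m}_p$ be Lebesgue measure on the union of the intervals $[\lambda_i(p)+(n-1)b,\ \lambda_i(p)+nb]$. Its Cauchy transform $G_p$ satisfies $G_p(x+(n-1)b) = \log\big(p(x)/p(x-b)\big)$ for $x > \lambda_1(p)+b$. Given $z>0$, define $\alpha$ by $1 - b/\alpha = \exp(-z)$. Then:
    \[
        R^{\mathrm{quant}}_p(z) := G_p^{-1}(z) - \frac{1}{1-\exp(-z)} = \lambda_1(U_\alpha p) + (n-1)b - n\alpha
    \]
    The left side is the quantized $R$-transform of $\mathbf{m}_p$, which Bufetov and Gorin \cite{bg} introduced to describe tensor products of representations of large classical groups. Part (2) says exactly that, in every degree and for all $z>0$:
    \[
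        R^{\mathrm{quant}}_{p \bp r}(z) \leq R^{\mathrm{quant}}_p(z) + R^{\mathrm{quant}}_r(z)
    \]
\end{remark}

\subsubsection*{Interior Roots}

\begin{proof}[Proof of Theorem \ref{thm:lidskii}]
    By \eqref{eq:rootlimit} it suffices to treat $\bt$, and by continuity we may assume that $p$ and $r$ have positive roots. Then the roots $\gamma_i$ of $p \bt r$ are positive and simple, so they are smooth functions of the roots $a_j$ of $p$. Implicit differentiation and Corollary \ref{cor:monotone} give:
    \[
        J_{ij} := \frac{\partial\log\gamma_i}{\partial\log a_j} = \frac{a_j}{\gamma_i} \cdot \frac{(p_{(a_j)} \bt r)(\gamma_i)}{(p \bt r)'(\gamma_i)} \geq 0
    \]
    The rows of $J$ sum to $1$ by fact (1), and its columns sum to $1$ by fact (3).

    The numbers $\mu_j := \log(q^{j-1}\lambda_j(p))$ are non-increasing in $j$. So the polynomials with roots $q^{1-j}\exp(t\mu_j)$, for $0 \leq t \leq 1$, form a path in $\Lq$ from $e$ to $p$. Along this path we have:
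    \[
        \frac{d}{dt}\sum_{i \in I}\log\gamma_i = \sum_{j=1}^n \Big(\sum_{i \in I}J_{ij}\Big)\mu_j \leq \mu_1 + \cdots + \mu_k
    \]
    The inequality holds because the inner sums lie in $[0,1]$ and add up to $k$. Since $\gamma_i = \lambda_i(r)$ at $t=0$, integrating over $t$ completes the proof.
\end{proof}

\subsubsection*{Tensor Products}

The appearance of the quantized $R$-transform has a simple explanation. It rests on the evaluation symmetry of Schur functions, whose Macdonald version was used in a similar way by Gorin and Marcus \cite{gm}. For a dominant weight $\mu \in \Z^n$ of $GL_n$, let $P_\mu(x) := \prod_i (x - \mu_i + i - 1) \in \mathcal{M}_1$. Let $\dim\mu$ be the dimension of the corresponding irreducible representation, and let $c_{\mu\kappa}^\xi$ denote the Littlewood-Richardson coefficients.

\begin{proposition}\label{prop:tensor}
    For dominant weights $\mu$ and $\kappa$ we have:
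    \[
        P_\mu \boxplus_1 P_\kappa = \sum_\xi c_{\mu\kappa}^\xi\, \frac{\dim\xi}{\dim\mu \cdot \dim\kappa}\, P_\xi
    \]
\end{proposition}
\begin{proof}
    Let $\rho = (n-1,\ldots,0)$ and $q = \exp(\epsilon)$. By the bialternant formula, $s_\mu(q^{\omega+\rho})/s_\mu(q^\rho)$ is symmetric in the dominant weights $\mu$ and $\omega$. For $\omega = (1^k,0^{n-k})$, this says that the ratio equals the coefficient of $x^{n-k}$ in $P_\mu^\epsilon$, divided by $e_{n-k}$. Evaluating $s_\mu s_\kappa = \sum_\xi c_{\mu\kappa}^\xi s_\xi$ at $q^{\omega+\rho}$ for $k = 0,\ldots,n$ therefore gives:
    \[
        P_\mu^\epsilon \bt P_\kappa^\epsilon = \sum_\xi c_{\mu\kappa}^\xi\, \frac{s_\xi(q^\rho)}{s_\mu(q^\rho)\,s_\kappa(q^\rho)}\, P_\xi^\epsilon
    \]
    Now apply $\Lambda_\epsilon$ and use Lemma \ref{lem:limit}.
\end{proof}

Thus for integer weights, our theorems bound the roots of the average of $P_\xi$ over a tensor product.

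\section{Failure of Submodularity in Several Variables}\label{sect:multi}

A real polynomial in $x_1,\ldots,x_m$ is \emph{real stable} if it does not vanish when all variables lie in the open upper half-plane. For such a polynomial $p$, let $\Ab(p)$ be the set of $a \in \R^m$ such that $p(a+y) \neq 0$ for all $y \in (0,\infty)^m$. In one variable this is the ray $[\lambda_1(p),\infty)$. For polynomials of degree at most $\gamma_i$ in each $x_i$, the additive convolution is:
\[
    (p \boxplus r)(x) := \sum_{0 \leq \mu \leq \gamma} \partial^\mu p(x) \cdot \partial^{\gamma-\mu}r(0)
\]
Leake and Ryder \cite{further} conjectured the following extension of \eqref{eq:classical} to all real stable $p,r,s$:
\begin{equation}\label{eq:multi}
    \Ab(p \boxplus r \boxplus s) + \Ab(s) \supseteq \Ab(p \boxplus s) + \Ab(r \boxplus s)
\end{equation}
They gave a counterexample to a different, more refined conjecture, and left \eqref{eq:multi} open.

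\begin{theorem}
    The inclusion \eqref{eq:multi} fails for $\gamma = (1,1,1)$ and the following real stable polynomials:
    \[
        p = x_3(x_1x_2-3) \qquad\quad r = x_2(x_1x_3-3) \qquad\quad s = x_1x_2x_3 - x_3 - x_2 - \tfrac{1}{100}x_1 - \tfrac15
    \]
\end{theorem}
\begin{proof}
    For $\alpha,\beta \in \{1,2\}$, choose a complex number $\omega$ of modulus $1$ with real part $1/(\alpha\beta)$, and define:
    \[
        H_{\alpha,\beta} := \begin{pmatrix} 0 & \alpha & \beta \\ \alpha & 0 & \omega/10 \\ \beta & \bar\omega/10 & 0 \end{pmatrix}
        \qquad
        f_{\alpha,\beta} := \det\big(\diag(x) - H_{\alpha,\beta}\big) = x_1x_2x_3 - \alpha^2x_3 - \beta^2x_2 - \tfrac{1}{100}x_1 - \tfrac15
    \]
    Since $H_{\alpha,\beta}$ is Hermitian, $f_{\alpha,\beta}$ is real stable, and $a \in \Ab(f_{\alpha,\beta})$ if and only if $\diag(a) - H_{\alpha,\beta}$ is positive semidefinite. The polynomials $p$ and $r$ are clearly real stable. Convolution with them acts as $1 - 3\partial_1\partial_2$ and $1 - 3\partial_1\partial_3$, so that:
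    \[
        s = f_{1,1} \qquad\quad p \boxplus s = f_{2,1} \qquad\quad r \boxplus s = f_{1,2} \qquad\quad p \boxplus r \boxplus s = f_{2,2}
    \]
    Testing semidefiniteness on the vector $(1,1,1)$ shows that every $a \in \Ab(f_{\alpha,\beta})$ satisfies:
    \[
        a_1 + a_2 + a_3 \geq 2\alpha + 2\beta + \frac{1}{5\alpha\beta}
    \]
    So every point on the left side of \eqref{eq:multi} has coordinate sum at least $8.05 + 4.2 = 12.25$.

    On the other hand, let $a = (\frac{620}{199},2,1)$. The matrix $\diag(a) - H_{2,1}$ has determinant $0$, and its lower right $2 \times 2$ block is positive definite. It is therefore positive semidefinite, and $a \in \Ab(f_{2,1})$. In the same way $(\frac{620}{199},1,2) \in \Ab(f_{1,2})$. The sum of these two points lies on the right side of \eqref{eq:multi}, and its coordinate sum is $6 + \frac{1240}{199} < 12.24$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

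\subsubsection*{Horn inequalities for the mesh convolutions}

For $p \in \Mb$, let $\mu(p)$ be the non-increasing vector with entries $\lambda_i(p) + (i-1)b$. Every weight $\xi$ occurring in Proposition \ref{prop:tensor} satisfies Horn's inequalities with respect to the two factors. This suggests that $\mu(p \bp r)$ is always the spectrum of a sum of Hermitian matrices with spectra $\mu(p)$ and $\mu(r)$. Theorem \ref{thm:lidskii} proves the Lidskii part of this statement, and we have not been able to prove the rest. For $b=0$ it follows from the Helton-Vinnikov theorem (see \cite{further}), for which we know of no substitute when $b>0$.

\subsubsection*{Submodularity for sums of roots}

Leake and Ryder also conjecture in \cite{further} that every Horn inequality has a submodular form, and the same question can be asked for $\bt$ and $\bp$. We do not settle it. The proof of Theorem \ref{thm:test} works because fixing one root of $p \bt f$ is a single linear condition on $p$, which can be met by moving two blocks. Fixing a sum of several roots is not a linear condition, so a further idea seems to be needed.

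\begin{thebibliography}{MMP26}

\bibitem[BKS16]{bks}
P.~Br\"and\'en, I.~Krasikov, and B.~Shapiro, \emph{Elements of P\'olya-Schur theory in the finite difference setting}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4831--4843.

\bibitem[BG15]{bg}
A.~Bufetov and V.~Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. \textbf{25} (2015), 763--814.

\bibitem[GM20]{gm}
V.~Gorin and A.~Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020), 883--913.

\bibitem[Lam16]{lamprecht}
M.~Lamprecht, \emph{Suffridge's convolution theorem for polynomials and entire functions having only real zeros}, Adv. Math. \textbf{288} (2016), 426--463.

\bibitem[LR17]{connecting}
J.~Leake and N.~Ryder, \emph{Connecting the $q$-multiplicative convolution and the finite difference convolution}, arXiv preprint (2017).

\bibitem[LR18]{further}
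J.~Leake and N.~Ryder, \emph{On the further structure of the finite free convolutions}, arXiv:1811.06382 (2018).

\bibitem[MSS22]{mss}
A.~Marcus, D.~Spielman, and N.~Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022), 807--848.

\bibitem[MMP26]{qpoly}
A.~Mart\'inez-Finkelshtein, R.~Morales, and D.~Perales, \emph{Multiplicative and additive finite free convolutions for $q$-polynomials}, arXiv:2606.15003 (2026).

\bibitem[Rie12]{riener}
C.~Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra \textbf{216} (2012), 850--856.

\bibitem[Suf76]{suffridge}
T.~Suffridge, \emph{Starlike functions as limits of polynomials}, Lecture Notes in Math. \textbf{505}, Springer (1976), 164--203.

\bibitem[Sze22]{szego}
G.~Szeg\H{o}, \emph{Bemerkungen zu einem Satz von J.~H.~Grace \"uber die Wurzeln algebraischer Gleichungen}, Math. Z. \textbf{13} (1922), 28--55.

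\bibitem[Wal22]{walsh}
J.~L.~Walsh, \emph{On the location of the roots of certain types of polynomials}, Trans. Amer. Math. Soc. \textbf{24} (1922), 163--180.

\end{thebibliography}

\end{document}
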